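\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{repmain}{Theorem \ref{thmmain}}
\newtheorem*{repext}{Corollary \ref{corext}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cC}{\mathcal C}\newcommand{\cP}{\mathcal P}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}\newcommand{\cB}{\mathcal B}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}\newcommand{\cD}{\mathcal D}
\newcommand{\sW}{\mathsf W}\newcommand{\Surf}{\mathsf{Surf}}
\newcommand{\sn}{\mathsf{sn}_{\cC}}\newcommand{\Lsn}{\mathbb L\mathsf{sn}_{\cC}}
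\newcommand{\fF}{\mathfrak F}\newcommand{\LF}{\mathbb L\mathfrak F}
\newcommand{\Int}{\operatorname{int}}\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Diff}{\mathsf{Diff}}\newcommand{\Map}{\mathsf{Map}}
\DeclareMathOperator*{\hocolim}{hocolim}\DeclareMathOperator*{\colim}{colim}

\title{Derived String-Nets and the Differential Graded\\ Modular Functor of a Drinfeld Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
M\"uller, Schweigert, Woike and Yang identified the string-net modular functor of a pivotal finite tensor category $\cC$ with Lyubashenko's modular functor for the Drinfeld center $Z(\cC)$. They asked whether a comparison persists when the colimit that defines string-nets is replaced by a homotopy colimit. We prove that it does, for all surfaces and without assuming sphericality: The derived string-nets satisfy excision, and they form the unique differential graded modular functor that refines Lyubashenko's. Their homology is dual to Ext groups in $Z(\cC)$. In characteristic zero, higher homology occurs exactly when $\cC$ is not semisimple.
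\end{abstract}

\tableofcontents

\section{Introduction and summary}

A modular functor assigns to surfaces representations of their mapping class groups, compatibly with sewing. A pivotal finite tensor category $\cC$ gives rise to two of them. The first one is algebraic. It is Lyubashenko's modular functor $\fF$ \cite{Lyu} for the Drinfeld center $Z(\cC)$, understood in the generality of \cite{BW} if $\cC$ is not spherical. The second one is geometric and goes back to the string-nets of Levin--Wen \cite{LW} and Kirillov \cite{Kir}. In the formulation of \cite{FSY,MSWY}, its value on a surface $\Sigma$ is a colimit
\begin{equation}\label{eqcolim}
\sn(\Sigma)=\colim_{\Gamma}\ \mathbb E(\Gamma)
\end{equation}
over a category of graphs in $\Sigma$ whose edges carry projective objects of $\cC$. Here $\mathbb E(\Gamma)$ is the space of labels for the vertices. The main theorem of M\"uller, Schweigert, Woike and Yang \cite[Theorem~7.1]{MSWY} says that the two modular functors are equivalent.

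For a non-semisimple category, the algebraic side is known to be only the degree zero part of a larger structure. Lentner, Mierach, Schweigert and Sommerh\"auser \cite{LMSS} let mapping class groups act on Ext groups of a modular category. Schweigert and Woike \cite{SW} introduced modular functors with values in chain complexes, for which sewing is governed by homotopy coends. Negron \cite{Neg} recently built a derived three-dimensional theory from a modular category. It requires a marking on each component of a surface, and the markings are removed after passing to the homotopy category.

The geometric side has an evident candidate for such a structure, namely the homotopy colimit $\Lsn(\Sigma)$ of the diagram \eqref{eqcolim}. These \emph{derived string-nets} are proposed in \cite[Remark~2.6]{MSWY}, and their comparison with the Drinfeld center is left open in \cite[Remark~7.6]{MSWY}. Since then, the linear theory has been developed further for twisted pivotal categories \cite{HSS}, for non-finite categories \cite{Yer}, and for invariants of three-manifolds \cite{BCG}. Derived skein theory has been approached through the blob complex \cite{MW} and, without diffeomorphism actions, through axioms \cite{Bai}. To our knowledge, the homotopy colimit of \eqref{eqcolim} has not been determined. This is the purpose of the present article.

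\subsection*{The main result}
By a \emph{differential graded modular functor} we mean a monoidal assignment of chain complexes to labeled surfaces that is functorial for diffeomorphisms and sewings and satisfies homotopy excision. It \emph{refines} $\fF$ if it agrees with $\fF$ on projectively labeled surfaces without closed components (Definition~\ref{defdgmf}). On the algebraic side we construct a functor $\LF$ from $\fF$ alone, by inserting a projective resolution of the unit of $Z(\cC)$ at disks that move in the surface.

\begin{repmain}
For every pivotal finite tensor category $\cC$, the derived string-nets form a differential graded modular functor. There is a zigzag of quasi-isomorphisms
\[ \Lsn\simeq \LF \]
that commutes with all diffeomorphisms, sewings and disjoint unions. In degree zero, it induces the equivalence of \cite[Theorem~7.1]{MSWY}.
\end{repmain}

The choice of model on the right hand side is immaterial: By Theorem~\ref{thmunique}, \emph{every} differential graded modular functor refining $\fF$ is equivalent to $\LF$, and hence to the derived string-nets.

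\subsection*{The proof strategy}
We use the linear comparison of \cite{MSWY} as an input. Three further steps are needed.

The category of graphs is given by generators and relations. The colimit depends only on the generators, but the homotopy colimit depends on the relations as well. In Section~\ref{secposet} we show that the category is the $\infty$-categorical localization of a poset, which is a variant of the poset of blob diagrams in \cite{MW}. The essential point is that a certain configuration space of germs of arcs is aspherical, even on the sphere.

In Section~\ref{secexcision} we prove excision for this poset. It follows that higher homology can only occur if some component of the surface carries no boundary label.

In Sections~\ref{secLF} and~\ref{seccomparison} we show that excision determines the values on closed surfaces, with all their functoriality, from the values on surfaces with boundary.

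\subsection*{The calculation of derived string-nets}
Let $\mathbb A=\int_{X\in Z(\cC)}X\otimes X^\vee$. Let $\alpha$ be the distinguished invertible object of $\cC$, with the half braiding that it receives from the pivotal structure.

\begin{repext}
For a closed connected surface $\Sigma$ of genus $g$ and all $n\ge0$,
\[ H_n\Lsn(\Sigma)\cong \Ext^n_{Z(\cC)}\big(\mathbb A^{\otimes g},\alpha^{\otimes(g-1)}\big)^* . \]
This isomorphism takes the geometric action of $\Map(\Sigma)$ to the derived Lyubashenko action. For $g\ge 2$, the geometric action on the complex $\Lsn(\Sigma)$ descends to a homotopy coherent action of $\Map(\Sigma)$.
\end{repext}

For instance, the string-net space of the sphere for Sweedler's Hopf algebra is zero, whereas the derived string-nets have homology in every odd degree (Example~\ref{exsweedler}).

\subsection*{Semisimplicity and the role of diffeomorphisms}
In characteristic zero, the derived string-nets of the torus have higher homology for every non-semisimple $\cC$ (Theorem~\ref{thmsemisimple}). In all these cases, the main result is therefore strictly stronger than its linear version.

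The same theorem explains why we work with diffeomorphisms: For these $\cC$, no refinement of $\fF$ can satisfy our form of excision on the closed torus and also be strictly invariant under isotopy. Our setting differs in this respect from \cite{SW}, where a central extension of the category of mapping classes is used. For spherical $\cC$ we recover the complexes of \cite{SW} (Remark~\ref{remSW}), but we make no claim about the particular chain-level action constructed there.

\section{The derived string-net construction}\label{secdef}

We fix an algebraically closed field $k$ and a pivotal finite tensor category $\cC$ over $k$. We write $\cP$ for a small model of its subcategory of projective objects and set $\cZ=Z(\cC)$. Monoidal units are denoted by $I$.

Complexes are non-negatively graded, and an \emph{equivalence} of complexes is a quasi-isomorphism. For a diagram $E$ of complexes on a category $J$, the homotopy colimit $C(J;E)$ is the normalized total complex of $[n]\mapsto\bigoplus_{j_0\to\dots\to j_n}E(j_0)$. \emph{Contractible} means weakly contractible, and \emph{cofinal} means homotopy cofinal.

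Surfaces are smooth, compact and oriented, with a germ of a collar along the boundary. A \emph{label} on a one-manifold is a finite set of interior points, each with a sign and an object of $\cP$. A boundary label $B$ of a surface may miss some boundary components, and corners away from $B$ are allowed. This includes the open and free boundaries of \cite{MSWY}. A \emph{multidisk} is a finite disjoint union of smooth closed disks in the interior.

\begin{definition}[following {\cite[Definitions~2.1 and~2.3]{MSWY}}]\label{defgraphs}
The objects of $\cG(\Sigma;B)$ are the finite graphs $\Gamma\subset\Sigma$ with boundary $B$ that meet every component of $\Sigma$. Edges are oriented and labeled by objects of $\cP$. Every edge is incident to a vertex, and every vertex to an edge. We require the edges to be smooth, and $\Gamma$ to be a product near $\partial\Sigma$ and a union of rays in some chart around each vertex.

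Let $D$ be a parametrized disk in the interior whose boundary meets $\Gamma$ transversally, in at least one point and in no vertex. Replace $\Gamma\cap D$ by the radial corolla on $\Gamma\cap\partial D$. Whenever the result $\Gamma_D$ has smooth edges, there is a generating morphism $r_D:\Gamma\to\Gamma_D$. The relations are:
\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item If $\Gamma_D=\Gamma$, then $r_D$ is the identity.
\item Replacements in disjoint disks commute. This defines $r_D$ for multidisks.
\item $r_{D'}r_D=r_{D'}$ for multidisks $D\subset D'$.
\end{enumerate}
The functor $\mathbb E$ sends $\Gamma$ to the tensor product over all vertices of the spaces $\cC(I,X_1\otimes\dots\otimes X_n)$. The $X_i$ are the cyclically ordered labels at the vertex, dualized for incoming edges. On morphisms, $\mathbb E$ is given by the graphical calculus. The complex of \emph{derived string-nets} is
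\[ \Lsn(\Sigma;B):=C(\cG(\Sigma;B);\mathbb E). \]
\end{definition}

The smoothness conventions, which are left implicit in \cite{MSWY}, are part of this definition. The zeroth homology is the string-net space $\sn(\Sigma;B)$. For a circle or an interval $S$, the non-empty labels on $S$ and the string-nets on $S\times[0,1]$ form a linear category $\sn(S)$.

Let $\Surf$ be the following symmetric monoidal category. Its objects are surfaces whose boundary circles are parametrized, as incoming or outgoing, and carry non-empty labels. A morphism $\Sigma\to\Sigma'$ is a \emph{sewing}: One glues some pairs of an incoming and an outgoing circle with the same label, and identifies the result with $\Sigma'$ by a diffeomorphism preserving all data. Isotopic morphisms are not identified. Graphs can be sewn, and $\cG$ takes disjoint unions to products. With the shuffle maps, $\Lsn$ is therefore a lax symmetric monoidal functor on $\Surf$ whose structure maps are equivalences.

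We use the following results on the linear theory, see Proposition~2.8, Remark~2.12, Theorems~4.4, 5.9 and~7.1, and Corollaries~8.1 (with its proof) and~8.7 in \cite{MSWY}.

\begin{theorem}[\cite{MSWY}]\label{thmlinear}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item String-net spaces are isotopy invariant, and $\sn([0,1])\simeq\cP$.
\item There is a fully faithful functor $h:\sn(\mathbb S^1)\to\cZ$. The summands of objects in its image are exactly the projective objects.
\item The Lyubashenko modular functor $\fF$ of $\cZ$ is anomaly-free. After applying $h$ to the labels, $\sn\cong\fF$ as symmetric monoidal functors on $\Surf$.
\item For connected $\Sigma$ of genus $g$ with incoming labels $X_1,\dots,X_m\in\cZ$, there is a natural isomorphism
\begin{equation}\label{eqblocks}
\fF(\Sigma;X_1,\dots,X_m)\cong\cZ\big(X_1\otimes\dots\otimes X_m\otimes\mathbb A^{\otimes g},\alpha^{\otimes(g-1)}\big)^* .
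\end{equation}
\end{enumerate}
\end{theorem}

Here $\fF$ takes values in right exact functors. An outgoing circle with projective label $P$ is accounted for by applying $\cZ(P,-)$, or equivalently by making it incoming with the dual label.

To formulate excision, let $S$ be a circle or an interval. A \emph{band} is an embedding $S\times[-1,1]\subset\Sigma$ that meets $\partial\Sigma$ exactly in $\partial S\times[-1,1]$ and avoids $B$. An \emph{$n$-cut} $\kappa$ consists of levels $-1<t_0<\dots<t_n<1$ and non-empty labels $x_0,\dots,x_n$ on $S$. Cutting along these levels gives a labeled surface $\Sigma_\kappa$. For an assignment $M$ of complexes that is functorial under sewing, put
\[ M(\Sigma|S):=\operatorname{Tot}\Big([n]\mapsto\bigoplus_{n\text{-cuts }\kappa}M(\Sigma_\kappa)\Big), \]
where the $i$-th face map sews along $t_i$. Sewing also gives an augmentation $M(\Sigma|S)\to M(\Sigma)$. The following lemma relates this to homotopy coends.

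\begin{lemma}\label{lembar}
Let $\Sigma_S$ be $\Sigma$ cut along $S\times\{0\}$. Forgetting the levels is an equivalence from $\sn(\Sigma|S)$ to the Hochschild complex of $\sn(S)$ with coefficients in the bimodule $\sn(\Sigma_S;B,-,-)$.
\end{lemma}

\begin{proof}
For a simplicial vector space $V$, let $V^\sharp$ be the complex with $V^\sharp_n=\bigoplus_{t_0<\dots<t_n}V_n$. By isotopy invariance, $\sn(\Sigma|S)=V^\sharp$ for the simplicial vector space $V$ underlying the Hochschild complex. We claim that $V^\sharp\to V$ is an equivalence for every $V$. Both sides are exact in $V$ and preserve sums, so by resolving $V$ we may assume $V=k[\Delta^m]$. Then $V^\sharp$ is the chain complex of the poset $(-1,1)\times[m]$ in which $(t,i)<(t',i')$ means $t<t'$ and $i\le i'$. This poset is directed and hence contractible.
\end{proof}

\begin{definition}\label{defdgmf}
A \emph{differential graded modular functor} is a lax symmetric monoidal functor $M$ from $\Surf$ to complexes whose structure maps are equivalences, such that $M(\Sigma|S)\to M(\Sigma)$ is an equivalence for every band around a circle $S$.

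It \emph{refines $\fF$} if, on the surfaces without closed components, its homology is concentrated in degree zero and comes with a monoidal natural isomorphism $H_0M\cong\fF$.
\end{definition}

These requirements are modeled on the main theorem of \cite{SW}.

\section{A poset model for the category of graphs}\label{secposet}

Fix $\Sigma$ and an arbitrary boundary label $B$, and write $\cG=\cG(\Sigma;B)$.

\begin{definition}
A \emph{pattern} $b=(D,T)$ consists of a possibly empty multidisk $D$ and a germ $T$, along $\Sigma\setminus\Int D$, of a properly embedded oriented $\cP$-labeled one-manifold. We require that $T$ is a product near $\partial\Sigma$ with boundary $B$, is transverse to $\partial D$, and meets every circle of $\partial D$ and every component of $\Sigma$. We write $T_b$ for the compact one-manifold $T\setminus\Int D$.

Patterns form a poset $\cB$, with $(D,T)\le(D',T')$ if $T$ restricts to $T'$ and each disk of $D$ is a disk of $D'$ or lies in $\Int D'$. We write $b\ll b'$ if moreover $D\subset\Int D'$. The subposet $\cB^\circ$ consists of the patterns for which every component of $T_b$ meets $D$.
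\end{definition}

Treating the disks as vertices, we get a functor $E$ on $\cB$ by the formula for $\mathbb E$. For a subposet $\cU\subset\cB$, we abbreviate $C(\cU)=C(\cU;E)$.

\begin{lemma}\label{lemcofinal}
The inclusion $\cB^\circ\subset\cB$ is cofinal.
\end{lemma}

\begin{proof}
Let $b=(D,T)\in\cB$, and let $K$ be a finite set of patterns $b'\ge b$ in $\cB^\circ$. On each component of $T_b$ that misses $D$, choose a small disk that avoids $D$ and all boundary circles occurring in $K$. Let $\Delta$ be the union of these disks. The relations $b'\le b'\cup\Delta\ge b\cup\Delta$ contract $K$ within $\{b'\in\cB^\circ:b'\ge b\}$. So this poset is contractible.
\end{proof}

For each $b\in\cB^\circ$, choose parametrizations of its disks in which the germ $T$ is radial. Filling in the corollas gives a graph $\Gamma_b$. Sending $b\le b'$ to the replacement in the disks of $b'$ defines a functor
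\[ \Phi:\cB^\circ\to\cG\qquad\text{with}\qquad \mathbb E\Phi=E . \]
Write $b\preceq b'$ if $b\le b'$, every disk of $b'$ contains exactly one disk of $b$, and in each annulus between them $T$ consists of arcs joining the two boundary circles. Let $W$ be the class of these relations.

\begin{lemma}\label{lemloc}
The functor $\Phi$ induces an equivalence from the ordinary localization $\cB^\circ[W^{-1}]$ to $\cG$.
\end{lemma}

\begin{proof}
A \emph{pattern of a graph} $\Gamma$ is a pattern $(D,T)$ such that $\Int D$ contains all vertices and $T$ is the germ of $\Gamma$. Call it \emph{tight} if $\Gamma$ meets each disk in a corolla. Every pattern $b$ of $\Gamma$ gives a replacement $\rho_b:\Gamma\to\Gamma_b$. If $b$ is tight, then $\Gamma$ is radial for some parametrization of the disks. The corresponding replacement is inverse to $\rho_b$ by (R1) and (R3). In particular, $\Phi$ inverts $W$.

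Finitely many patterns of $\Gamma$ have a common tight lower bound, and all relations between tight patterns lie in $W$. Fix a tight pattern $b_\Gamma$. For every pattern $b$ of $\Gamma$ we then get a canonical morphism $u^\Gamma_b:b_\Gamma\to b$ in $\cB^\circ[W^{-1}]$. These morphisms are compatible with $\le$, and $u^\Gamma_b$ is invertible if $b$ is tight.

Given $r_D:\Gamma\to\Gamma_D$, choose a tight pattern $b$ of $\Gamma_D$ whose multidisk contains $D$ in its interior. It is also a pattern of $\Gamma$. Set
\[ \Psi(\Gamma)=b_\Gamma,\qquad \Psi(r_D)=(u_b^{\Gamma_D})^{-1}u_b^\Gamma . \]
The possible $b$ form a codirected poset, so the choice does not matter. Relation (R1) is clearly respected. Suppose that $r_D$ is followed by $r_{D'}$, with $D\subset D'$ or $D\cap D'=\emptyset$. We can choose the two patterns so that $b\le b'$, and then the formula gives $\Psi(r_{D'})\Psi(r_D)=\Psi(r_{D\cup D'})$. This proves (R2) and (R3), so $\Psi$ is a functor.

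The morphisms $u_b^{\Gamma_b}$ form a natural isomorphism $\Psi\Phi\cong\mathrm{id}$, by their compatibility with $\le$. The morphisms $\rho_{b_\Gamma}$ form a natural isomorphism $\mathrm{id}\cong\Phi\Psi$, by (R3).
\end{proof}

An ordinary localization need not preserve homotopy colimits. We will show that this one is also the $\infty$-categorical localization.

We use the \emph{covering theorem} \cite[Theorem~A.3.1]{Lur}: Let $X$ be a topological space, not necessarily Hausdorff, and let $j\mapsto U_j$ be a functor from a poset $J$ to open subsets of $X$. If $\{j:x\in U_j\}$ is contractible for all $x\in X$, then $\hocolim_j U_j\to X$ is a weak equivalence. In particular, $|J|\simeq X$ if all $U_j$ are contractible.

An \emph{arc system} is a finite set of disjoint compact oriented labeled smooth arcs in $\Sigma$. It has one \emph{leg} for each point of $B$, which is a product near that point and otherwise lies in the interior. Its remaining arcs, the \emph{inner arcs}, lie in the interior. Arc systems form a poset $\cT$ under those inclusions that preserve orientations and labels and are bijective on components. If $b\in\cB^\circ$, then $T_b\in\cT$, and $b\preceq b'$ implies $T_{b'}\le T_b$. For $b\in\cB^\circ$ and $A\in\cT$, put
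\begin{align*}
X(b)&=\{b':b\ll b'\},\qquad U(b)=\{b'\in X(b):b\preceq b'\},\\
Y(A)&=\{b'=(D',T')\in\cB^\circ:T_{b'}\le A\text{ and }T'=A\text{ near }T_{b'}\}.
\end{align*}
We topologize these sets by the $C^\infty$-topology on $D'$ and the positions of the endpoints of $T_{b'}$.

\begin{lemma}\label{lemspaces}
All components of $X(b)$ and $Y(A)$ are contractible, and $U(b)$ is a component of $X(b)$. The inclusions $X(b')\subset X(b)$ for $b\preceq b'$ and $Y(A)\subset Y(A')$ for $A\le A'$ are weak equivalences.
\end{lemma}

\begin{proof}
Send a point $b'$ of either space to the finite set $T_{b'}\cap\partial D'$. By isotopy extension, this map is a fiber bundle. The recorded points move along open arcs without passing each other. Hence the base is a disjoint union of convex sets for $X(b)$, and a single convex set for $Y(A)$.

In a fiber, the circles $\partial D'$ pass transversally through prescribed points and otherwise avoid a fixed set, namely $D\cup T_b$ or $T_{b'}$. Every circle passes through at least one of the points. Normalizing the circles near these points is a contractible choice. What remains is a system of disjoint arcs with fixed ends in a surface with boundary. The space of single such arcs has contractible components \cite{Gra}. By isotopy extension and induction, the same holds for systems of arcs. This proves the first claim. Moreover, $Y(A)$ is the restriction of the bundle $Y(A')$ to a non-empty convex subset, so its inclusion is a weak equivalence.

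The set $U(b)$ is open and closed in $X(b)$, and it is connected by uniqueness of collars. Finally let $b\preceq b'$. Choose a flow that fixes $D$, preserves $T$, and runs outwards across the annuli $D'\setminus D$. It preserves $X(b')$ and carries any compact subset of $X(b)$ into $X(b')$.
\end{proof}

The next proof adapts Abrams' argument for configuration spaces of graphs \cite{Abr}.

\begin{lemma}\label{lemaspherical}
Every component of $|\cT|$ is aspherical.
\end{lemma}

\begin{proof}
Let $L$ be the set of germs of oriented labeled open arcs at points of $\Int\Sigma$. We topologize it so that every embedded open arc is an open chart. Then $L$ is a non-Hausdorff one-manifold with a continuous projection $p:L\to\Sigma$. Put
\[ L_m=\{x\in L^m:p(x_i)\ne p(x_j)\text{ for }i\neq j\}. \]
An arc system with $m$ inner arcs determines an open cube in $L_m/\mathfrak S_m$, the product of the interiors of these arcs. The systems whose cube contains a given point form a codirected poset, as one sees by shortening the arcs and legs. The covering theorem gives $|\cT|\simeq\coprod_m L_m/\mathfrak S_m$. Since $L_m\to L_m/\mathfrak S_m$ is a covering map, it suffices to contract any map $f=(f_1,\dots,f_m):\mathbb S^n\to L_m$ with $n\ge2$.

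Triangulate $\mathbb S^n$ so that each $f_i$ maps each simplex $\sigma$ into a chart. Then $f_i(\sigma)$ is a compact interval or a point. For fixed $i$, subdivide these intervals at all of their finitely many endpoints. Glue them along the inclusions $f_i(\tau)\subset f_i(\sigma)$ for faces $\tau\subset\sigma$. This gives a finite graph $G_i$ and a factorization $\mathbb S^n\to G_i\to L$ of $f_i$.

By compactness, there is $\epsilon>0$ such that the points $pf_i(y)$ have mutual distances greater than $\epsilon$ for all $y$. Subdivide the $G_i$ into simplicial graphs whose edges have images in $\Sigma$ of diameter less than $\epsilon/2$. Let $N\subset\prod_iG_i$ be the union of all products of closed cells with pairwise disjoint images in $\Sigma$. Then $f$ factors as $\mathbb S^n\to N\to L_m$.

The cube complex $N$ is defined by a condition on pairs of coordinates, so its vertex links are flag complexes. By Gromov's criterion it is non-positively curved and hence aspherical \cite[II.5.20 and II.4.1]{BH}. Thus $f$ is null-homotopic.
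\end{proof}

\begin{theorem}\label{thmposet}
The functor $\Phi$ exhibits $\cG$ as the $\infty$-categorical localization of $\cB^\circ$ at $W$. Consequently, there are equivalences
\[ C(\cB)\longleftarrow C(\cB^\circ)\longrightarrow\Lsn(\Sigma;B). \]
\end{theorem}

\begin{proof}
Let $\sW_n$ be the set of chains $b_0\le\dots\le b_n$ in $\cB^\circ$, ordered entrywise by $\preceq$. By \cite{MG}, the complete Segal space generated by $[n]\mapsto|\sW_n|$ is the $\infty$-categorical localization.

The source map $s:\sW_1\to\sW_0$ is a Grothendieck fibration. Its fiber over $b$ is $P(b)=(\{b_1\ge b\},\preceq)$, and its transition functors are inclusions. Consider the contractible open sets $U(b_1)\subset X(b)$ for $b_1\in P(b)$. For $b_2\in X(b)$, the $b_1$ with $b_2\in U(b_1)$ form a directed poset, because slightly shrunken copies of $b_2$ are cofinal in it. The covering theorem gives $|P(b)|\simeq X(b)$, naturally in $b$.

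By Lemma~\ref{lemspaces} and Quillen's Theorem~B \cite{Qui}, the homotopy fibers of $|s|$ are the homotopy discrete spaces $X(b)$. Theorem~B applies equally to the pullback $\sW_n=\sW_{n-1}\times_{\sW_0}\sW_1\to\sW_{n-1}$, which has the same fibers. Hence $|\sW_\bullet|$ satisfies the Segal condition.

Next consider the functor $\sW_0\to\cT^{\mathrm{op}}$, $b\mapsto T_b$. Its comma posets are $\{b:T_b\le A\}$. For each $b$ in this poset, $U(b)$ is open in $Y(A)$. The same shrinking argument identifies the classifying space of the poset with $Y(A)$, naturally in $A$. By Lemma~\ref{lemspaces} and Theorem~B, the map $|\sW_0|\to|\cT|$ has homotopy discrete fibers. By Lemma~\ref{lemaspherical}, $|\sW_0|$ is a $1$-type.

Completion does not change the mapping spaces of a Segal space \cite[Section~14]{Rez}. So the mapping space from $b$ to $b'$ in the localization is the homotopy fiber of $|P(b)|\to|\sW_0|$ over $b'$. This is a map from a homotopy discrete space to a $1$-type, so its fibers are homotopy discrete. The localization is therefore an ordinary category, and it is $\cG$ by Lemma~\ref{lemloc}. Localization functors are cofinal \cite[Proposition~7.1.10]{Cis}. Together with Lemma~\ref{lemcofinal}, this gives the last claim.
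\end{proof}

To avoid choices, one replaces $\cB^\circ$ by the equivalent preorder of patterns equipped with parametrizations as above. The equivalences of Theorem~\ref{thmposet} then commute strictly with sewing along circles and intervals.

\section{Excision for derived string-nets}\label{secexcision}

The poset $\cB$ carries no topology, so we first explain how isotopies act on its chains. Fix a Riemannian metric on $\Sigma$. Let $O\subset\Int\Sigma$ be open, let $(\phi_t)_{t\in[0,1]}$ be an isotopy with compact support in $O$ and $\phi_0=\mathrm{id}$, and let $\delta>0$. A \emph{companion} of $b=(D,T)$ is a pattern $\psi(b^*)$ such that
\begin{itemize}
\item $b^*\ge b$, and the multidisk of $b^*$ lies in the union of the $\delta$-neighborhood of $D$ and one disk in $O$ of diameter less than $\delta$;
\item $\psi$ is a diffeomorphism with compact support in $O$ that is uniformly $\delta$-close to some $\phi_t$.
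\end{itemize}

\begin{lemma}\label{lemisotopy}
Let $\cU\subset\cV\subset\cB$. Suppose that for every finite $K\subset\cV$ there are $O,\phi_t,\delta$ such that $\phi_1(K)\subset\cU$, all companions of elements of $K$ lie in $\cV$, and all companions of elements of $K\cap\cU$ lie in $\cU$. Then $C(\cU)\to C(\cV)$ is an equivalence.
\end{lemma}

\begin{proof}
A relative cycle is supported on a finite set $K$. It suffices to show that the inclusion and $\phi_1$ induce chain homotopic maps of pairs $(C(K),C(K\cap\cU))\to(C(\cV),C(\cU))$.

Let $y\in O$. Enlarge all multidisks $D$ occurring in $K$ to their closed $\rho$-neighborhoods $D^+$. For small $\rho<\delta$ this gives patterns and preserves the order on $K$. We can arrange that $y$ lies on no $\partial D^+$. Choose a disk $\Delta_y\subset O$ around $y$ of diameter less than $\delta$ that avoids all $\partial D^+$. Choose it so that, for all $b\in K$, its boundary is transverse to $T_b$ and it contains no component of $T_b$.

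For $b=(D,T)\in K$, define $f_y(b)\ge b$ as follows. Its multidisk is $D^+\sqcup\Delta_y$ if $\Delta_y$ lies outside $D^+$ and meets $T_b$, and it is $D^+$ otherwise. The map $f_y$ is monotone, since $b\le b'$ implies that $T=T'$ outside $D'$.

If a diffeomorphism $\chi$ is supported in $\Int\Delta_y$, then
\[ b\le f_y(b)\ge\chi(b)\qquad\text{for all }b\in K. \]
The two resulting maps from $E(b)\cong E(\chi b)$ to $E(f_yb)$ agree, by isotopy invariance of the graphical calculus in a disk. These relations thus give a chain homotopy from the inclusion to $\chi_*$.

Cover the support of the isotopy by finitely many $\Int\Delta_y$. Subdivide the time interval finely and apply the fragmentation lemma \cite[Section~2.1]{Ban} to each step. This gives diffeomorphisms $\mathrm{id}=\psi_0,\dots,\psi_N=\phi_1$, each $\delta$-close to some $\phi_t$, with $\psi_{j+1}=\psi_j\chi_j$ and $\chi_j$ supported in some $\Int\Delta_{y_j}$. Compose the homotopy for $\chi_j$ with $(\psi_j)_*$ and sum over $j$. The resulting homotopy only involves companions, so it is a homotopy of pairs.
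\end{proof}

The next lemma is an analog of the small blob lemma of \cite{MW}. For a multidisk $D$, let $\mu(D)$ be the infimum of $\sum_i\operatorname{diam}O_i$ over the finite open covers $(O_i)$ of $D$.

Call $\cU\subset\cB$ \emph{open} if it is closed downwards and every $b\in\cU$ satisfies $b\ll b^+$ for some $b^+\in\cU$. Put $\cU_{\ll b}=\{c\in\cU:c\ll b\}$, which is again open. An open subset of $\cB_{\ll b}$ is \emph{ample in $b$} if, for some $\epsilon>0$, it contains all $(D,T)\ll b$ with $\mu(D)<\epsilon$. This condition does not depend on the metric.

\begin{lemma}\label{lemsmall}
Let $\cU\subset\cV$ be open. If $\cU_{\ll b}$ is ample in $b$ for all $b\in\cV$, then $C(\cU)\to C(\cV)$ is an equivalence.
\end{lemma}

\begin{proof}
For $c\in\cU$, the poset $\{b\in\cV:c\ll b\}$ is non-empty and codirected. Therefore $\hocolim_{b\in\cV}C(\cU_{\ll b})\to C(\cU)$ is an equivalence. The same holds with $\cV$ in place of $\cU$, and $\cV_{\ll b}=\cB_{\ll b}$ for $b\in\cV$. For all open $\cU\subset\cV$, we obtain
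\begin{equation}\label{eqlocalglobal}
C(\cV)/C(\cU)\simeq\hocolim_{b\in\cV}\ C(\cB_{\ll b})/C(\cU_{\ll b}).
\end{equation}
It remains to show that $H_*(\cB_{\ll b},\cU')=0$ whenever $\cU'$ is ample in $b$.

Choose the metric so that the disks of $b$ are Euclidean unit disks. We first treat $\cU_\epsilon=\{(D,T)\ll b:\mu(D)<\epsilon\}$ for small $\epsilon$. Let $K\subset\cB_{\ll b}$ be finite. All its multidisks lie in the open concentric disks of some radius $r<1$. Let $O$ be the interior of the multidisk of $b$, and choose $\phi_t$ to be multiplication by $\lambda^t$ on the disks of radius $r$. For small $\lambda>0$ we have $\phi_1(K)\subset\cU_\epsilon$.

For small $\delta$, all companions of elements of $K$ lie in $\cB_{\ll b}$. Suppose $(D,T)\in K\cap\cU_\epsilon$, and take a finite open cover of $D$ of total diameter less than $\epsilon$ within the disks of radius $r$. For small $\delta$ it covers the $\delta$-neighborhood of $D$. The map $\psi$ increases each diameter by at most $2\delta$, and the image of the one extra disk has diameter tending to zero with $\delta$. So the companions of $(D,T)$ lie in $\cU_\epsilon$ for small $\delta$. Lemma~\ref{lemisotopy} gives $H_*(\cB_{\ll b},\cU_\epsilon)=0$.

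Now we show $H_n(\cB_{\ll b},\cU')=0$ by induction on $n$, simultaneously for all $b$ and all ample $\cU'$. Choose $\epsilon$ with $\cU_\epsilon\subset\cU'$. The sequence of the triple gives
\[ H_n(\cB_{\ll b},\cU')\cong H_{n-1}(\cU',\cU_\epsilon). \]
For $c\in\cU'$, the set $(\cU_\epsilon)_{\ll c}$ is ample in $c$. By the induction hypothesis and \eqref{eqlocalglobal}, the homology of $(\cU',\cU_\epsilon)$ vanishes in degrees below $n$. This completes the induction.
\end{proof}

\begin{theorem}[Excision]\label{thmexcision}
For any $\Sigma$ and $B$ and any band around a circle or an interval $S$, sewing is an equivalence $\Lsn(\Sigma|S)\to\Lsn(\Sigma;B)$.
\end{theorem}

In degree zero, this is \cite[Theorem~3.2]{MSWY}. The first step of the proof pulls strands across the cut, as in the linear arguments of \cite{MSWY,BrH,RST}.

\begin{proof}
By Theorem~\ref{thmposet}, we may work with patterns. Call a level $S\times\{t\}$ \emph{regular} for $b=(D,T)$ if it avoids $D$, meets $T_b$, and is transverse to $T_b$. Call it \emph{good} if, in addition, $T_b$ is a product near it. Both conditions are open in $t$. Consider the open subposets
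\[ \cU_3\subset\cU_2\subset\cU_1\subset\cB. \]
Here $\cU_3$ consists of the patterns with a good level and $\cU_2$ of those with a regular level. A pattern lies in $\cU_1$ if it has a \emph{witness}, meaning a point of $T_b\setminus D$ in the open band at which $T_b$ is transverse to the level. We show that each inclusion induces an equivalence.

\emph{The inclusion $\cU_1\subset\cB$.} Let $K\subset\cB$ be finite. For $b\in K$, choose distinct interior points $y_b$ of $T_b$ in the component of $\Sigma$ containing $S$, taking a witness if $b\in\cU_1$. Let $O$ be the complement in $\Int\Sigma$ of small closed disks around the chosen witnesses. An isotopy supported in $O$ moves the remaining $y_b$ into the band, with their tangent lines transverse to the levels. For small $\delta$, companions retain the chosen witnesses. So Lemma~\ref{lemisotopy} applies.

\emph{The inclusion $\cU_2\subset\cU_1$.} Let $b\in\cU_1$. Near a witness, $T_b$ crosses all levels in some interval $J$. The height function of the band extends to a Lipschitz function on $\Sigma$. Hence, if $c=(D,T)\ll b$ and $\mu(D)$ is small enough, the levels in $J$ that avoid $D$ have positive measure. By Sard's theorem, one of them is regular for $c$. So $(\cU_2)_{\ll b}$ is ample in $b$, and Lemma~\ref{lemsmall} applies.

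\emph{The inclusion $\cU_3\subset\cU_2$.} Let $K\subset\cU_2$ be finite. For each $b\in K$ choose regular levels $s_b$ and $t_b$, all distinct, with $s_b$ good if $b\in\cU_3$. Let $O$ consist of thin disjoint neighborhoods of the levels $t_b$ in $\Int\Sigma$, away from all the levels $s_b$. A level-preserving isotopy in $O$ makes each $T_b$ a product near $t_b$. For small $\delta$, the companions of $b$ agree with $b$ near $s_b$. Again Lemma~\ref{lemisotopy} applies.

Finally, the patterns on $\Sigma_\kappa$ are exactly the patterns on $\Sigma$ for which the levels of $\kappa$ are good and carry the prescribed labels. A chain $b_0\le\dots\le b_n$ in $\cU_3$ consists of such patterns if and only if $b_n$ is one. The corresponding cuts $\kappa$ form the full simplex on the non-empty set of good levels of $b_n$, which is contractible. Filtering by $n$ shows that the total complex of the $C(\cB(\Sigma_\kappa))$ maps to $C(\cU_3)$ by an equivalence.
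\end{proof}

So far, the arguments in this section and the previous one have used only the graphical calculus. Finiteness and projectivity enter in the next statement, which has an algebraic counterpart for modular categories in \cite{SW}.

\begin{proposition}\label{propvanishing}
If $B$ meets every component of $\Sigma$, then $\Lsn(\Sigma;B)\to\sn(\Sigma;B)$ is an equivalence.
\end{proposition}

\begin{proof}
For a disk, $\cB$ is directed, so there is no higher homology. The patterns with one large disk are cofinal and show that $H_0$ is $\cC(I,-)$ applied to the tensor product of the boundary labels.

In general we may assume that $\Sigma$ is connected. Choose disjoint arcs $S_1,\dots,S_r$ avoiding $B$ that cut $\Sigma$ into a disk. Let $\Sigma^j$ be $\Sigma$ cut along $S_{j+1},\dots,S_r$. We allow arbitrary non-empty labels on the $2(r-j)$ new boundary intervals. By Theorem~\ref{thmlinear}(i) and duality, $\sn(\Sigma^j)$ is then a module over $\cP^{\otimes2(r-j)}$. We show by induction on $j$ that this module is projective and that $\Lsn(\Sigma^j)$ has no higher homology.

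For $j=0$, move one of the objects in $B$ to the source by duality. The module takes the form $\cC(P,-)$, with $P$ projective, applied to a tensor product of the $2r$ variables and some fixed objects. This expression is defined on $\cC^{\times2r}$ and is exact in each variable. It induces an exact functor on the Deligne product $\cC^{\boxtimes2r}$ \cite[Proposition~1.11.2]{EGNO}, which is represented by a projective object. Hence the module is a summand of a finite sum of modules $\bigotimes_i\cC(P_i,-)$ with $P_i\in\cP$.

For the induction step, the surfaces $\Sigma^j_\kappa$ for a band around $S_j$ are disjoint unions of $\Sigma^{j-1}$ and labeled disks. By Theorem~\ref{thmexcision} and Lemma~\ref{lembar}, $\Lsn(\Sigma^j)$ is the Hochschild complex of $\cP$ with coefficients in $\sn(\Sigma^{j-1})$. For a bimodule $\cC(P,-)\otimes\cC(-,P')$ with $P,P'\in\cP$, the Hochschild homology is $\cC(P,P')$ in degree zero and vanishes otherwise. Both assertions follow by tensoring with the remaining factors and passing to sums and summands.
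\end{proof}

\begin{corollary}\label{cordgmf}
The functor $\Lsn$ is a differential graded modular functor refining $\fF$. For connected $\Sigma$ and any band around a circle or an interval $S$, the complex $\Lsn(\Sigma;B)$ is equivalent to the Hochschild complex of $\sn(S)$ with coefficients in $\sn(\Sigma_S;B,-,-)$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thmexcision} and Proposition~\ref{propvanishing} with Theorem~\ref{thmlinear}(iii) and Lemma~\ref{lembar}.
\end{proof}

\section{The derived Lyubashenko functor}\label{secLF}

We now build a chain-level version of $\fF$ without reference to string-nets. Inserting a resolution of the unit at an extra boundary circle is an idea from \cite{LMSS}. To remove the dependence on this circle, we allow any positive number of them and let them move, as one does with points in chiral homology \cite{BD}.

A \emph{disk system} $e$ in $\Sigma\in\Surf$ is a finite set of disjoint oriented embeddings of the standard closed disk into $\Int\Sigma$, with at least one in each component. For a projective resolution $Q\to I$ in $\cZ$, put
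\[ G_Q(\Sigma,e)=\operatorname{Tot}\fF(\Sigma\setminus e;Q,\dots,Q). \]
Here the interiors of the disks are removed, and one copy of $Q$ is inserted at each of the new incoming circles. The old labels are kept. We extend $\fF$ by direct sums, so that the terms of $Q$ may be infinite sums of projective objects.

Gluing in a disk amounts to inserting $I$. The augmentation of $Q$ therefore makes $G_Q(\Sigma,-)$ a functor on the poset $\cD_0(\Sigma)$ of disk systems, whose arrows forget disks.

Let $\cD_p(\Sigma)$ be the analogous poset of continuous $\Delta^p$-families of disk systems, for the $C^\infty$-topology. In such a family, the surfaces $\Sigma\setminus e$ are identified canonically up to isotopy. Since $\fF$ is isotopy invariant, $G_Q$ is defined on $\cD_p(\Sigma)$ as well, compatibly with the simplicial operators.

\begin{definition}
The \emph{derived Lyubashenko functor} is
\[ \LF(\Sigma)=\LF_Q(\Sigma):=\operatorname{Tot}\big([p]\mapsto C(\cD_p(\Sigma);G_Q)\big). \]
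\end{definition}

A sewing $\Sigma\to\Sigma'$ takes a disk system $e$ to a disk system and induces a sewing $\Sigma\setminus e\to\Sigma'\setminus e$. With the shuffle maps, $\LF$ is thus a lax symmetric monoidal functor on $\Surf$. In the same way, a $\Delta^p$-family of sewings acts in simplicial degree $p$. For closed $\Sigma$, this makes $\LF(\Sigma)$ a module over the algebra $C_*(\Diff(\Sigma))$ of singular chains on the topological group of oriented diffeomorphisms.

\begin{proposition}\label{propLF}
The poset $\cD_0(\Sigma)$ is contractible. For every disk system $e$, both maps
\[ G_Q(\Sigma,e)\longrightarrow C(\cD_0(\Sigma);G_Q)\longrightarrow\LF_Q(\Sigma) \]
are equivalences.
\end{proposition}

\begin{proof}
We may assume that $\Sigma$ is connected. Tensoring a short exact sequence in $\cZ$ with a projective object makes it split. By \eqref{eqblocks}, $\fF$ is therefore exact in any one label as soon as another label is projective. Since at least one disk always remains, $G_Q$ sends all arrows to equivalences. It now suffices to prove that both $\cD_0(\Sigma)$ and the realization of $[p]\mapsto|\cD_p(\Sigma)|$ are contractible.

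These are the classifying spaces of the poset of disk systems with the discrete and the $C^\infty$-topology, respectively. For a non-empty finite set $F\subset\Int\Sigma$, consider the systems avoiding $F$. This is an open condition, and the sets $F$ avoided by a given system form a directed poset. Apply the covering theorem in each degree of the nerve. It shows that either classifying space is the homotopy colimit, over the contractible poset of all $F$, of the corresponding spaces for $\Sigma\setminus F$.

Finitely many compact families of systems in $\Sigma\setminus F$ avoid a fixed small disk $d$ near a puncture. They are contracted by $e\subset e\cup\{d\}\supset\{d\}$. So each $\cD_p(\Sigma\setminus F)$ is contractible, and the claim follows.
\end{proof}

A map of resolutions $Q\to Q'$ is a homotopy equivalence. By the proposition, it induces a monoidal natural equivalence $\LF_Q\to\LF_{Q'}$.

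\section{The comparison theorem}\label{seccomparison}

We first prove that $\fF$ has at most one refinement.

\begin{theorem}\label{thmunique}
Every differential graded modular functor $M$ refining $\fF$ is connected to $\LF$ by a zigzag of monoidal natural equivalences.
\end{theorem}

\begin{proof}
Fix a concentric band in the interior of the standard disk, with levels increasing towards the center. A disk system $e$ then determines one band in each of its disks. Let $M(\Sigma|e)$ be obtained by applying the construction $M(-|S)$ to all these bands. It is the total complex of the $M(\Sigma_\kappa)$, where $\kappa$ now consists of one cut in every disk. The augmentations make it a functor of $e\in\cD_0(\Sigma)$.

Applying excision to one band at a time shows that $M(\Sigma|e)\to M(\Sigma)$ is an equivalence. No $\Sigma_\kappa$ has a closed component. Hence passing to $H_0$ in each term gives an equivalence $M(\Sigma|e)\to\fF(\Sigma|e)$.

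To compute $\fF(\Sigma|e)$, note that $\Sigma_\kappa$ consists of a copy of $\Sigma\setminus e$, some annuli and some disks. These identifications are canonical up to isotopy. The functor $\fF$ assigns $\cZ(hx,hy)$ to an annulus and $\cZ(hx,I)$ to a disk. Sewing in these pieces is given by composition and by the functoriality of $\fF$ in its labels. It follows that $\fF(\Sigma|e)=G_R(\Sigma,e)$, compatibly with forgetting disks, where $R\to I$ is the augmented complex
\[ R_n=\bigoplus_{t_0<\dots<t_n}\ \bigoplus_{x_0,\dots,x_n} hx_0\otimes_k\cZ(hx_0,hx_1)\otimes_k\dots\otimes_k\cZ(hx_{n-1},hx_n)\otimes_k\cZ(hx_n,I). \]
For each label $x$, the complex $\cZ(hx,R)$ is $V^\sharp$ for the bar resolution $V$ of $\cZ(hx,I)$ over $\sn(\mathbb S^1)$. By the proof of Lemma~\ref{lembar}, it resolves $\cZ(hx,I)$. Every projective object is a summand of some $hx$, so $R\to I$ is a projective resolution.

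After choosing a map of resolutions $Q\to R$, we obtain
\[ M(\Sigma)\longleftarrow\hocolim_{e\in\cD_0(\Sigma)}M(\Sigma|e)\longrightarrow\hocolim_{e\in\cD_0(\Sigma)}G_R(\Sigma,e)\longrightarrow\LF_R(\Sigma)\longleftarrow\LF_Q(\Sigma). \]
The first arrow is an equivalence because $\cD_0(\Sigma)$ is contractible. The second is a homotopy colimit of equivalences. The last two are equivalences by Proposition~\ref{propLF}. No choice depending on $\Sigma$ was made. All five terms are lax symmetric monoidal functors on $\Surf$ through the shuffle maps, and all four arrows are natural and monoidal.
\end{proof}

\begin{theorem}\label{thmmain}
For every pivotal finite tensor category $\cC$, the derived string-nets form a differential graded modular functor. There is a zigzag of quasi-isomorphisms
\[ \Lsn\simeq \LF \]
that commutes with all diffeomorphisms, sewings and disjoint unions. In degree zero, it induces the equivalence of \cite[Theorem~7.1]{MSWY}.
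\end{theorem}

\begin{proof}
By Corollary~\ref{cordgmf}, Theorem~\ref{thmunique} applies to $M=\Lsn$. Every term of the zigzag maps to $\fF(\Sigma)$ by sewing and augmentation. These maps are compatible because the isomorphism $\sn\cong\fF$ commutes with sewing. This proves the statement about degree zero.
\end{proof}

In particular, $\LF$ satisfies excision. Thus $\fF$ has exactly one refinement up to equivalence, whether or not $Z(\cC)$ is modular.

\section{Applications and examples}

Let $\Sigma$ be closed and connected, and let $d$ be a parametrized disk in it. The mapping class group of $\Sigma\setminus d$ acts on the complex $\fF(\Sigma\setminus d;Q)$. We call the induced action on homology the \emph{derived Lyubashenko action}. This is the construction of \cite{LMSS} in right exact conventions.

\begin{corollary}\label{corext}
For a closed connected surface $\Sigma$ of genus $g$ and all $n\ge0$,
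\[ H_n\Lsn(\Sigma)\cong \Ext^n_{Z(\cC)}\big(\mathbb A^{\otimes g},\alpha^{\otimes(g-1)}\big)^* . \]
This isomorphism takes the geometric action of $\Map(\Sigma)$ to the derived Lyubashenko action. For $g\ge 2$, the geometric action on the complex $\Lsn(\Sigma)$ descends to a homotopy coherent action of $\Map(\Sigma)$.
\end{corollary}

\begin{proof}
Theorem~\ref{thmmain} and Proposition~\ref{propLF} give $\Lsn(\Sigma)\simeq\fF(\Sigma\setminus d;Q)$, equivariantly for the diffeomorphisms that fix $d$. These represent all mapping classes. Choose $Q$ with terms in $\cZ$. Then $Q\otimes\mathbb A^{\otimes g}$ is a projective resolution of $\mathbb A^{\otimes g}$, and \eqref{eqblocks} gives the formula.

Under Theorem~\ref{thmmain}, the action of the discrete group of diffeomorphisms becomes the restriction of the action of $C_*(\Diff(\Sigma))$ on $\LF(\Sigma)$. So the action on homology factors through $\Map(\Sigma)$. For $g\ge2$, the map $C_*(\Diff(\Sigma))\to k[\Map(\Sigma)]$ is an equivalence of differential graded algebras \cite{EE}. This proves the last claim.
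\end{proof}

\begin{remark}\label{remSW}
Let $g\ge1$, and apply Corollary~\ref{cordgmf} to a non-separating circle. By Morita invariance, $\Lsn(\Sigma)$ is the Hochschild complex of the projective objects of $Z(\cC)$, with coefficients in the value of $\fF$ on the surface of genus $g-1$ with two boundary circles. For spherical $\cC$, this is the complex assigned to $\Sigma$ in \cite{SW}. For the torus $\mathbb T^2$ and any $\cC$, it is the ordinary Hochschild complex.
\end{remark}

\begin{example}\label{exsweedler}
Let $\operatorname{char}k\ne2$, and let $\cC$ be the pivotal category of modules over Sweedler's four-dimensional Hopf algebra. As an algebra, the Drinfeld double is the product of two algebras of $2\times2$ matrices and $\bigwedge V\rtimes\mathbb Z/2$. Here $\dim V=2$, and the generator of $\mathbb Z/2$ acts on $V$ by $-1$. Since $\cC$ is not unimodular, $\alpha\cong\alpha^{-1}$ is the unique non-trivial one-dimensional module. From $\Ext^*_{\bigwedge V}(k,k)=\operatorname{Sym}V^*$ we get
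\[ \dim H_n\Lsn(\mathbb S^2)=\begin{cases}n+1,&n\text{ odd},\\0,&n\text{ even}.\end{cases} \]
So the vanishing of $\sn(\mathbb S^2)$ for non-spherical categories \cite[Corollary~8.3]{MSWY} does not extend to higher degrees.
\end{example}

Finally, we determine in characteristic zero when the derived theory reduces to the linear one.

\begin{theorem}\label{thmsemisimple}
If $\operatorname{char}k=0$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\cC$ is semisimple.
\item $\Lsn(\Sigma)\to\sn(\Sigma)$ is an equivalence for all $\Sigma\in\Surf$.
\item $\Lsn(\mathbb T^2)\to\sn(\mathbb T^2)$ is an equivalence.
\item Some differential graded modular functor refining $\fF$ sends isotopic sewings to equal chain maps.
\end{enumerate}
\end{theorem}

\begin{proof}
If (i) holds, then $\cZ$ is semisimple \cite{ENO05}. So (ii) follows from Proposition~\ref{propvanishing} and Corollary~\ref{corext}. Clearly (ii) implies (iii). It also implies (iv), with the functor $\sn$.

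Write $\cZ$ as the category of modules over a finite-dimensional algebra $\Lambda$. By Theorem~\ref{thmlinear}(ii), $\Lambda$ is Morita equivalent to $\sn(\mathbb S^1)$. We show that each of (iii) and (iv) implies
\begin{equation}\label{eqinjective}
HH_*(\Lambda)\longrightarrow HC_*(\Lambda)\quad\text{is injective},
\end{equation}
where $HC$ denotes cyclic homology. For (iii), this follows from Remark~\ref{remSW} and $HH_0=HC_0$.

Let $M$ be as in (iv). Let $V_n$ be the sum, over all labels $x_0,\dots,x_n$, of the values of $M$ on $n+1$ disjoint standard annuli labeled by $(x_0,x_1),\dots,(x_n,x_0)$. Sewing neighbors and permuting cyclically define face maps and cyclic operators. They satisfy the usual identities up to isotopy, and hence strictly. The equivalence $V\to H_0V$ identifies the Hochschild and cyclic homology of $V$ with those of $\Lambda$.

Sewing one annulus to itself gives $\varepsilon:V_0\to M(\mathbb T^2)$. We have $\varepsilon d_0=\varepsilon d_1$, since rotations of the torus are isotopic to the identity. Extended by zero, $\varepsilon$ is therefore a chain map on the total complex of the cyclic bicomplex of $V$. Its restriction to the Hochschild complex is an equivalence, by excision and Lemma~\ref{lembar}. This proves \eqref{eqinjective}.

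Now assume \eqref{eqinjective}. By Connes' exact sequence, all periodicity maps $HC_{n+2}(\Lambda)\to HC_n(\Lambda)$ are onto. So the periodic cyclic homology $HP_0(\Lambda)$ surjects onto $\Lambda/[\Lambda,\Lambda]$. By Goodwillie's theorem \cite{Goo}, $HP_0(\Lambda)\cong HP_0(\Lambda/\operatorname{rad}\Lambda)$, and the latter is $\Lambda/([\Lambda,\Lambda]+\operatorname{rad}\Lambda)$. Comparing dimensions gives $\operatorname{rad}\Lambda\subset[\Lambda,\Lambda]$.

The category $\cZ$ is pivotal and unimodular \cite[Propositions~4.4 and~4.5]{ENO04}, so $\Lambda$ is a symmetric algebra \cite[Section~4]{FSS}. A symmetrizing form vanishes on $[\Lambda,\Lambda]$, but on no non-zero ideal. Hence $\operatorname{rad}\Lambda=0$, and the unit of $\cZ$ is projective. The forgetful functor to $\cC$ preserves projective objects \cite[proof of Lemma~4.1]{MSWY}. So the unit of $\cC$ is projective, which gives (i).
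\end{proof}

\small
\begin{thebibliography}{MSWY26}
\bibitem[Abr00]{Abr} A.~Abrams. \emph{Configuration spaces and braid groups of graphs}. PhD thesis, UC Berkeley, 2000.
\bibitem[Bai26]{Bai} C.-Y.~Bai. Derived skein module. arXiv:2606.11122.
\bibitem[Ban97]{Ban} A.~Banyaga. \emph{The Structure of Classical Diffeomorphism Groups}. Kluwer, 1997.
\bibitem[BCG26]{BCG} N.~Bridges, S.~Cui, N.~Geer. Chromatic spherical and renormalized Reshetikhin-Turaev invariants for Drinfeld centers. arXiv:2611.06708.
\bibitem[BD04]{BD} A.~Beilinson, V.~Drinfeld. \emph{Chiral Algebras}. AMS, 2004.
\bibitem[BH99]{BH} M.~Bridson, A.~Haefliger. \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.
\bibitem[BH24]{BrH} J.~Brown, B.~Ha\"ioun. Skein categories in non-semisimple settings. arXiv:2406.08956.
\bibitem[BW22]{BW} A.~Brochier, L.~Woike. A classification of modular functors via factorization homology. arXiv:2212.11259.
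\bibitem[Cis19]{Cis} D.-C.~Cisinski. \emph{Higher Categories and Homotopical Algebra}. Cambridge Univ.\ Press, 2019.
\bibitem[EE69]{EE} C.~Earle, J.~Eells. A fibre bundle description of Teichm\"uller theory. \emph{J.\ Differential Geom.} 3, 1969.
\bibitem[EGNO15]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik. \emph{Tensor Categories}. AMS, 2015.
\bibitem[ENO04]{ENO04} P.~Etingof, D.~Nikshych, V.~Ostrik. An analogue of Radford's $S^4$ formula for finite tensor categories. \emph{Int.\ Math.\ Res.\ Not.}, 2004.
\bibitem[ENO05]{ENO05} P.~Etingof, D.~Nikshych, V.~Ostrik. On fusion categories. \emph{Ann.\ of Math.} 162, 2005.
\bibitem[FSS20]{FSS} J.~Fuchs, G.~Schaumann, C.~Schweigert. Eilenberg-Watts calculus for finite categories and a bimodule Radford $S^4$ theorem. \emph{Trans.\ Amer.\ Math.\ Soc.} 373, 2020.
\bibitem[FSY23]{FSY} J.~Fuchs, C.~Schweigert, Y.~Yang. String-net models for pivotal bicategories. arXiv:2302.01468.
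\bibitem[Goo85]{Goo} T.~Goodwillie. Cyclic homology, derivations, and the free loopspace. \emph{Topology} 24, 1985.
\bibitem[Gra73]{Gra} A.~Gramain. Le type d'homotopie du groupe des diff\'eomorphismes d'une surface compacte. \emph{Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.} 6, 1973.
\bibitem[HSS26]{HSS} B.~Ha\"ioun, W.~Stewart, F.~Sytilidis. String nets for twisted pivotal categories. arXiv:2605.28650.
\bibitem[Kir11]{Kir} A.~Kirillov Jr. String-net model of Turaev-Viro invariants. arXiv:1106.6033.
\bibitem[LMSS20]{LMSS} S.~Lentner, S.~N.~Mierach, C.~Schweigert, Y.~Sommerh\"auser. Hochschild cohomology, modular tensor categories, and mapping class groups. arXiv:2003.06527.
\bibitem[Lur17]{Lur} J.~Lurie. \emph{Higher Algebra}. 2017.
\bibitem[LW05]{LW} M.~Levin, X.-G.~Wen. String-net condensation: A physical mechanism for topological phases. \emph{Phys.\ Rev.\ B} 71, 2005.
\bibitem[Lyu95]{Lyu} V.~Lyubashenko. Invariants of 3-manifolds and projective representations of mapping class groups via quantum groups at roots of unity. \emph{Comm.\ Math.\ Phys.} 172, 1995.
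\bibitem[MG15]{MG} A.~Mazel-Gee. The universality of the Rezk nerve. arXiv:1510.03150.
\bibitem[MSWY26]{MSWY} L.~M\"uller, C.~Schweigert, L.~Woike, Y.~Yang. The Lyubashenko modular functor for Drinfeld centers via non-semisimple string-nets. \emph{Adv.\ Math.} 488:110770, 2026. arXiv:2312.14010.
\bibitem[MW12]{MW} S.~Morrison, K.~Walker. Blob homology. \emph{Geom.\ Topol.} 16, 2012. arXiv:1009.5025.
\bibitem[Neg26]{Neg} C.~Negron. 3-dimensional TQFTs from derived categories of quantum group representations. arXiv:2608.10285.
\bibitem[Qui73]{Qui} D.~Quillen. Higher algebraic K-theory I. \emph{Lecture Notes in Math.} 341, 1973.
\bibitem[Rez01]{Rez} C.~Rezk. A model for the homotopy theory of homotopy theory. \emph{Trans.\ Amer.\ Math.\ Soc.} 353, 2001.
\bibitem[RST24]{RST} I.~Runkel, C.~Schweigert, Y.~H.~Tham. Excision for spaces of admissible skeins. arXiv:2407.09302.
\bibitem[SW21]{SW} C.~Schweigert, L.~Woike. Homotopy coherent mapping class group actions and excision for Hochschild complexes of modular categories. \emph{Adv.\ Math.} 386, 2021. arXiv:2004.14343.
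\bibitem[Yer26]{Yer} D.~Yeral. Open modular functors from non-finite tensor categories. arXiv:2602.03519.
\end{thebibliography}

\end{document}
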